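\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\qe}{\mathbb R^d_\theta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ri}{\mathrm i}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

\begin{document}

\title[Quantum differentiability for rough multipliers]{Quantum differentiability for rough multipliers on noncommutative Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a tempered distribution on a quantum Euclidean space $\qe$, and let $g$ be a distribution on $\R^d$, homogeneous of degree $1-d/p$, where $\frac{2d}{d+2}<p<\infty$. We prove that a nonzero commutator $[M_g,x]$ lies in $\cL_{p,\infty}$ if and only if $x\in\dot W^1_p(\qe)$ and $g\in W^1_p(\Sph)$. Its singular values then obey a Weyl law, and its quasinorm is comparable to the Weyl coefficient, uniformly in $\theta$, $g$ and $x$. The proof rests on Cwikel and Kato--Seiler--Simon estimates in terms of the Poisson bracket. At $p=\frac{2d}{d+2}$, $d\ge3$, the latter estimate holds if and only if $\theta=0$; the case $\theta=0$ answers a question of Frank.
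\end{abstract}

\maketitle

\section{Introduction}

The quantum Euclidean space $\qe$ is the deformation of $\R^d$ whose coordinates obey the commutation relations prescribed by an antisymmetric matrix $\theta$. It is a basic non-compact example in noncommutative geometry, and it has a harmonic analysis of its own \cite{GJP,LSZ}.

In Connes' quantised calculus \cite{Connes}, the differential of $x$ is the operator $\qd x=\ri[\sgn(\mathcal D),1\otimes x]$, where $\mathcal D$ is the Dirac operator. One reads the regularity of $x$ from the decay of the singular values $\mu(k,\qd x)$. On $\R^d$ with $d\ge2$, only constants have $\qd x\in\cL_d$ \cite{JW}, while the weak ideal $\cL_{d,\infty}$ corresponds to the Sobolev space $\dot W^1_d$ \cite{RS,CST,LMSZ}. Frank, Sukochev and Zanin found the asymptotics of $\mu(k,\qd x)$ \cite{FSZ1}, and also treated commutators with fractional Laplacians \cite{FSZ2}. For general singular integrals, Hyt\"onen \cite{Hy} obtained upper and lower limits of the correct order.

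\medskip

On $\qe$, McDonald, Sukochev and Xiong \cite{MSX} proved that $\qd x\in\cL_{d,\infty}$ when $x\in\dot W^1_d\cap L_q$ for some $d\le q<\infty$. They gave a trace formula, and a converse for $x\in L_d+L_\infty$ (for bounded $x$ if $d=2$). They strengthened these results in \cite{MSX2}. Singular value asymptotics for $\qd x$ were obtained by Tian \cite{Tian} when $\det\theta\ne0$; see \cite{SXZ,MXZ} for quantum tori and for operator-valued functions. Pang, Wang and Zhang \cite{PWZ} proved the Sobolev characterisation and the asymptotics for $[(-\Delta_\theta)^{\epsilon/2},x]$, where $-\frac d2<\epsilon<1$ and $\epsilon\neq0$, for all $\theta$ and all tempered distributions $x$.

These noncommutative results concern multipliers which are smooth away from the origin. For $\theta=0$, Frank \cite{Frank} has recently proved the estimates
\begin{equation}\label{frank}
\|[M_g,x]\|_{p,\infty}\lesssim\|\nabla x\|_p\|\nabla g\|_{p,\infty},\qquad
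\|[M_g,x]\|_{p}\lesssim\|\nabla x\|_p\|\nabla g\|_{p}
\end{equation}
for general Fourier multipliers $M_g$, in the range
\[
p_d:=\frac{2d}{d+2}<p<\infty .
\]
He left open whether the second one holds at $p=p_d$ when $d\ge3$ \cite[Remarks 2(f)]{Frank}.

\medskip

The aim of this paper is a characterisation, valid for every $\theta$, with no a priori assumption on either $x$ or the homogeneous multiplier $g$. We also settle the endpoint $p=p_d$, where the answer depends on $\theta$.

\subsection{Main results on quantum differentiability}
Notation is explained in Section \ref{notation}. Throughout, $d\ge2$ and $\theta$ is any real antisymmetric $d\times d$ matrix. In this subsection $p_d<p<\infty$, and $g\in\cS'(\R^d)$ is homogeneous of degree $1-d/p$. The degree thus ranges over $(-\frac d2,1)$. We write $g\in W^1_p(\Sph)$ if $g$ is the homogeneous extension of a function in that space, and put
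\[
\cW(g,x)=\frac1{d(2\pi)^d}\int_{\Sph}\|\nabla g(u)\cdot\nabla x\|_p^p\,du .
\]
The first result is a sufficient condition.

\begin{thm}\label{sufficiency}
If $x\in\dot W^1_p(\qe)$ and $g\in W^1_p(\Sph)$, then $[M_g,x]\in\cL_{p,\infty}$ and
\[
\|[M_g,x]\|_{p,\infty}^p\le C_{d,p}\,\cW(g,x).
\]
\end{thm}

The second shows that this bound is sharp, up to the constant, for every pair $(g,x)$.

\begin{thm}\label{asymptotics}
Under the hypotheses of Theorem \ref{sufficiency},
\[
\lim_{k\to\infty}k\,\mu(k,[M_g,x])^p=\cW(g,x).
\]
Hence $\|[M_g,x]\|^p_{p,\infty}\ge\cW(g,x)$, and $\varphi(|[M_g,x]|^p)=\cW(g,x)$ for every continuous normalised trace $\varphi$ on $\cL_{1,\infty}$.
\end{thm}

The third says that both hypotheses are necessary.

\begin{thm}\label{necessity}
Let $x\in\cS'(\qe)$. If $[M_g,x]$ is nonzero and belongs to $\cL_{p,\infty}$, then $x\in\dot W^1_p(\qe)$ and $g\in W^1_p(\Sph)$.
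\end{thm}

These theorems also hold for matrix-valued $g$, with constants depending on the size of the matrices. This covers $\sgn(\mathcal D)=M_g$, where $g(r)=\sum_j\gamma_jr_j/|r|$ and the $\gamma_j$ are the Clifford matrices.

\begin{cor}\label{qd}
Fix a nonconstant $g\in W^1_p(\Sph)$, and let $x\in\cS'(\qe)$. Then $[M_g,x]\in\cL_{p,\infty}$ if and only if $x\in\dot W^1_p(\qe)$, and $\|[M_g,x]\|_{p,\infty}\approx_{g}\|\nabla x\|_p$. In particular, $\qd x\in\cL_{d,\infty}$ if and only if $x\in\dot W^1_d(\qe)$, and then
\[
\lim_{k\to\infty}k\,\mu(k,\qd x)^d=\frac1{d(2\pi)^d}\int_{\Sph}\Big\|\sum_j\gamma_j\otimes\Big(\partial_jx-u_j\sum_lu_l\partial_lx\Big)\Big\|_d^d\,du .
\]
\end{cor}

The case $g(r)=|r|^\epsilon$ is the main theorem of \cite{PWZ}. For $\theta=0$, the membership in Theorem \ref{sufficiency} follows from \eqref{frank}. To our knowledge, the uniform bound by $\cW$ and Theorems \ref{asymptotics} and \ref{necessity} are new in this generality for $\theta=0$ too.

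The last integrand has the form $\|\sum_j\gamma_j\otimes A_j\|_d^d$. The formula in \cite[Theorem 1.2]{MSX} omits the terms $\gamma_j\gamma_l\otimes A_j^*A_l$, $j\ne l$, of $|\sum_j\gamma_j\otimes A_j|^2$. That is harmless if $d=2$, or if $\theta=0$ and $x=x^*$, but in general these terms must be kept; compare \cite{SXZ}.

\subsection{Main commutator estimates}
Now let $g$ be any tempered distribution, and put
\[
\{g,x\}=\sum_{j=1}^d\partial_jx\otimes\partial_jg,\qquad G(r)=\|\nabla g(r)\cdot\nabla x\|_p,\qquad g_\hbar=\hbar^{-1}g(\hbar\,\cdot).
\]
Up to a unimodular factor, $\{g,x\}$ is the Poisson bracket. The letter $E$ always stands for either $L_p$ or $L_{p,\infty}$.

\begin{thm}\label{main-commutator}
The following hold, with constants depending only on $d$ and $p$.
\begin{enumerate}[\rm(i)]
\item If $p_d<p<\infty$, $x\in\dot W^1_p(\qe)$ and $\nabla g\in E$, then
\[
\|[M_g,x]\|_E\lesssim\|G\|_E\le\|\nabla x\|_p\|\nabla g\|_E .
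\]
\item If $1<p<\infty$, then for all tempered distributions $x$ and $g$,
\[
\|\{g,x\}\|_E\lesssim\liminf_{\hbar\to0}\hbar^{d/p}\|[M_{g_\hbar},x]\|_E .
\]
\item If $p_d<p<\infty$, then for all tempered distributions $x$ and $g$,
\[
\sup_{\hbar>0}\hbar^{d/p}\|[M_{g_\hbar},x]\|_p\approx\|\{g,x\}\|_p .
\]
\end{enumerate}
\end{thm}

A semiclassical Weyl law under the hypotheses of (i) is given in Theorem \ref{semiclassical}. For non-homogeneous $g$, we do not know whether $\|G\|_{p,\infty}$ can be replaced in (i) by the smaller quantity $\|\{g,x\}\|_{p,\infty}$.

\begin{thm}\label{endpoint}
\begin{enumerate}[\rm(i)]
\item If $\theta=0$, $d\ge3$ and $p=p_d$, then Theorem \ref{main-commutator}{\rm(i)} holds for $E=L_p$.
\item If $\theta\ne0$ and $1\le p\le p_d$, there is no $C$ such that $\|[M_g,x]\|_p\le C\|\nabla x\|_p\|\nabla g\|_p$ for all $x\in\cS(\qe)$ and $g\in C_c^\infty(\R^d)$.
\item For every $\theta$ and $1\le p\le p_d$, the commutator with $g(r)=|r|^{1-d/p}$ is unbounded for some $x\in\cS(\qe)$.
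\end{enumerate}
\end{thm}

The remaining endpoint case, $\theta=0$, $d=2$, $p=1$, fails by \cite{Frank}. Part (iii) is a known observation for $\theta=0$ \cite{FSZ2,Frank}.

The proof of \eqref{frank} in \cite{Frank} uses Schur multipliers and Haj\l asz gradients. Our method is different. We show that quantisation preserves $L_p$ norms, up to constants, on symbols whose Fourier transform is supported in a hyperbolic cross (Theorem \ref{cross}). For compact Fourier support and $\theta=0$ this is known; see \cite{Sam} and the references there.

\medskip

Section \ref{notation} fixes notation, and Section \ref{calculus} develops the calculus that we need. Section \ref{sec-suff} proves Theorems \ref{main-commutator}(i) and \ref{sufficiency}, and Section \ref{sec-end} proves Theorem \ref{endpoint}. The asymptotics and the necessity statements are proved in Section \ref{sec-final}.

\section{Notation and preliminary results}\label{notation}

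Implicit constants may depend on $d$, on exponents and on fixed auxiliary functions. Except in Subsection \ref{counter}, they do not depend on $\theta$.

\subsection{Operators, ideals and traces}
We refer to \cite{PX} for noncommutative $L_p$ spaces. For a measurable operator $A$ affiliated with a semifinite algebra $(\cN,\tau)$, put
\[
n(\lambda,A)=\tau(\chi_{(\lambda,\infty)}(|A|)),\qquad\|A\|_{p,\infty}=\sup_{\lambda>0}\lambda\,n(\lambda,A)^{1/p}.
\]
On the algebra of all bounded operators we write $\cL_p$ and $\cL_{p,\infty}$. The norm of an element outside a space is taken to be infinite. We have
\begin{equation}\label{kyfan}
n(\lambda+\delta,A+B)\le n(\lambda,A)+n(\delta,B),\qquad\|y\otimes h\|_E\le\|y\|_p\|h\|_E .
\end{equation}
For $1<p_0<p<p_1<\infty$, the space $L_{p,\infty}$ is a dual space and a real interpolation space between $L_{p_0}$ and $L_{p_1}$.

For $p\le2$, the functional $A\mapsto\tau(A^{p/2})$ is concave and subadditive on positive operators. Concavity gives, for independent random signs $\varepsilon_k$,
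\begin{equation}\label{signs}
\mathbb E\Big\|\sum\varepsilon_kA_k\Big\|_p^p\le\tau\Big(\Big(\sum A_kA_k^*\Big)^{p/2}\Big).
\end{equation}

A continuous normalised trace on $\cL_{1,\infty}$ vanishes on the closure of the finite rank operators. It therefore takes the value $\lim_kk\mu(k,A)$ on $A\ge0$ whenever this limit exists.

\subsection{Quantum Euclidean spaces}
We follow \cite{MSX}, up to the sign of $\theta$. On $H=L_2(\R^d)$ let
\[
(U(s)\xi)(r)=e^{\frac\ri2(s,\theta r)}\xi(r-s),\qquad\text{so that}\qquad U(s)U(t)=e^{\frac\ri2(s,\theta t)}U(s+t).
\]
These unitaries generate $L_\infty(\qe)$. The Schwartz class $\cS(\qe)$ consists of the operators $U(f)=\int f(s)U(s)\,ds$ with $f\in\cS(\R^d)$. It is dense in $L_q(\qe)$ for $1\le q<\infty$ \cite{GJP}, and the trace is $\tau_\theta(U(f))=(2\pi)^df(0)$.

The map $U$ extends to an isomorphism of $\cS'(\R^d)$ onto $\cS'(\qe)$, and $\partial_jU(f)=U(s_jf)$. The space $\dot W^1_p(\qe)$ consists of all $x\in\cS'(\qe)$ with $\|\nabla x\|_p:=\sum_j\|\partial_jx\|_p<\infty$. For $v\in\C^d$ we write $v\cdot\nabla x=\sum_jv_j\partial_jx$. Multiplication by $g$ on $H$ is denoted by $M_g$; it plays the role of a Fourier multiplier on $\qe$.

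\subsection{Symbols and commutators}
Let $e_z(r)=e^{\ri(z,r)}$, so that $M_{e_z}U(s)=e^{\ri(s,z)}U(s)M_{e_z}$. We shall compare an algebra of symbols with an algebra of operators:
\begin{align*}
\cN_0&=L_\infty(\qe)\,\overline\otimes\,L_\infty(\R^d),&\tau_0&=\tau_\theta\otimes(2\pi)^{-d}\textstyle\int,&W_0(s,z)&=U(s)\otimes e_z,\\
\cN_1&=\mathcal B(H),&\tau_1&=\tr,&W_1(s,z)&=U(s)M_{e_z}.
\end{align*}
For $\nu\in\{0,1\}$ and $F\in\cS(\R^{2d})$, put $W_\nu(F)=\iint F(s,z)W_\nu(s,z)\,ds\,dz$. These elements form a $*$-algebra $\cS_\nu$, dense in $L_q(\cN_\nu)$ for $1\le q<\infty$, and $\|W_\nu(F)\|_2=(2\pi)^{d/2}\|F\|_2$. The kernel of $W_1(F)$ is
\[
e^{\frac\ri2(r,\theta r')}\int F(r-r',z)e^{\ri(z,r')}\,dz .
\]
The map $W_\nu$ extends to an isomorphism of $\cS'(\R^{2d})$ onto the dual space $\cS'_\nu$. In particular, $\cS_1'$ is the space of continuous operators $\cS(\R^d)\to\cS'(\R^d)$. The \emph{spectrum} of $W_\nu(F)$ will always mean the support of $F$.

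Weak$^*$ compactness gives the \emph{Fatou property}: if $1<p<\infty$ and $A_k\to A$ in $\cS'_\nu$, then $\|A\|_E\lesssim\liminf\|A_k\|_E$.

Define the quantisation map $Q=Q_0=W_1W_0^{-1}$ and its inverse $Q_1$. They are unitary between the $L_2$ spaces. For a smooth function $\kappa(s,z)$ with polynomially bounded derivatives, put $T_\kappa W_\nu(F)=W_\nu(\kappa F)$. These multipliers commute with $Q$.

Let $x=U(f)$ and $g=\int\hat g(z)e_z\,dz$ be arbitrary tempered distributions. We define
\[
xM_g=W_1(f\otimes\hat g)=Q(x\otimes g),\qquad M_gx=W_1(e^{\ri(s,z)}f\otimes\hat g).
\]
This extends the usual products: the kernel of $[M_g,x]$ is $(g(r)-g(r'))f(r-r')e^{\frac\ri2(r,\theta r')}$. Since $\{g,x\}=W_0(\ri(s,z)f\otimes\hat g)$, we have
\begin{equation}\label{BJ}
[M_g,x]=QT_\Theta\{g,x\},\qquad\Theta(s,z)=\int_0^1e^{\ri t(s,z)}\,dt .
\end{equation}
For $\theta=0$ this is Dirac's rule for Born--Jordan quantisation; see \cite{dGN}.

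We write the proofs for scalar $g$. For matrix-valued $g$ one tensors $\cN_0$ and $\cN_1$ with a matrix algebra. The norm estimates then follow entry by entry, and the other arguments are unchanged.

\section{Calculus on $\qe$}\label{calculus}

Fix a real radial $\phi\in C_c^\infty(\R^d)$ which equals $1$ on $\{|z|\le1\}$ and is supported in $\{|z|\le2\}$. Put $\psi(z)=\phi(z)-\phi(2z)$ and $\Delta_m=T_{\psi(2^{-m}z)}$.

\subsection{Fourier multipliers}
If $\kappa$ is a character of $\R^{2d}$, then $T_\kappa$ is a trace-preserving automorphism of $\cN_\nu$. On $\cN_1$ these automorphisms are implemented by the $M_{e_t}$ and by the unitaries $U(t)$ associated with $-\theta$. Thus $T_\kappa$ is bounded on every $L_q$ when $\kappa$ has integrable Fourier transform.

We use the following standard facts, in which $1<q<\infty$ and $\Lambda:\R^{2d}\to\R^k$ is a linear surjection. They also hold on $L_q(\qe)$ and on $L_q(\R^d)$.

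\smallskip
(M1) If $\kappa\in C_c^\infty(\R^k)$ equals $1$ near $0$, then $T_{\kappa(t\Lambda\cdot)}$ tends strongly on $L_q$ to the identity as $t\to0$, and to $0$ as $t\to\infty$. This is clear for $q=2$, and follows for other $q$ by interpolation and density. In particular $\sum_{|m|\le N}\Delta_m$ tends strongly to the identity.

(M2) If $\kappa$ is a Mikhlin multiplier on $\R^k$, then $T_{\kappa\circ\Lambda}$ is bounded on $L_q$, uniformly in $\Lambda$. This is the Mikhlin theorem for the UMD space $L_q(\cN_\nu)$ \cite{HNVW,PX}, transferred to the automorphism group as in \cite{CW}.

(M3) If $A_m$ has spectrum in $\{2^{m-1}\le|z|\le2^{m+1}\}$, then $\|\sum A_m\|_q\lesssim\mathbb E\|\sum\varepsilon_mA_m\|_q$. To see this, split $m$ modulo $3$ and use (M2). For $q\ge2$ put
\[
\|(A_m)\|_{q,cr}^2=\max\Big\{\Big\|\sum A_m^*A_m\Big\|_{q/2},\Big\|\sum A_mA_m^*\Big\|_{q/2}\Big\}.
\]
The noncommutative Khintchine inequality \cite{PX} and (M2) then give, for $\eta\in C_c^\infty(\R^d\setminus\{0\})$,
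\[
\Big\|\sum A_m\Big\|_q\lesssim\|(A_m)\|_{q,cr},\qquad\|(T_{\eta(2^{-m}z)}A)_m\|_{q,cr}\lesssim_\eta\|A\|_q .
\]

(M4) Let $P_t$ be the Poisson semigroup with symbol $e^{-t|s|}$ or $e^{-t|z|}$. By the maximal ergodic theorem of Junge and Xu \cite{JX}, for each $0\le b\in L_{q'}$ there is $c$ with $\|c\|_{q'}\lesssim\|b\|_{q'}$ and $P_tb\le c$ for all $t>0$. By duality,
\[
\Big\|\sum P_{t_m}c_m\Big\|_q\lesssim\Big\|\sum c_m\Big\|_q,\qquad c_m\ge0,\ t_m>0 .
\]
This is trivially true for $q=1$ as well.

\smallskip
For $\beta(s,z)=\iint k(t,t')e^{\ri(t,s)+\ri(t',z)}dt\,dt'\in\cS(\R^{2d})$, set
\[
\|\beta\|_*=\sup\,(1+|t|)^{d+1}(1+|t'|)^{d+1}|k(t,t')|.
\]

\begin{lem}\label{average}
Let $\beta_m(s,z)=\beta(u_ms,v_mz)$ with $u_m,v_m>0$. For finite sequences $c_m\ge0$ and $A_m$ in $\cS_\nu$,
\begin{align*}
\Big\|\sum T_{\beta_m}c_m\Big\|_q&\lesssim\|\beta\|_*\Big\|\sum c_m\Big\|_q&&(1\le q<\infty),\\
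\|(T_{\beta_m}A_m)\|_{q,cr}&\lesssim\|\beta\|_*\|(A_m)\|_{q,cr}&&(2\le q<\infty).
\end{align*}
\end{lem}
\begin{proof}
Let $R_m$ be the product of the two Poisson semigroups at times $u_m$ and $v_m$. The kernel $|k|$ is at most $C\|\beta\|_*$ times a product of Poisson kernels. Hence the real and imaginary parts of $T_{\beta_m}c_m$ lie between $\pm C\|\beta\|_*R_mc_m$. By the Cauchy--Schwarz inequality, $|T_{\beta_m}A|^2\le C^2\|\beta\|_*^2R_m(|A|^2)$, and likewise for adjoints. Now apply (M4) twice.
\end{proof}

For $L\ge1$ let $\Gamma_L=\{(s,z):|s||z|\le L\}$. Given a smooth $\beta$ supported in $\{|s|\le2,\ \frac12\le|z|\le2\}$ and a finite set $I\subset\Z$, put
\[
\beta^{(L)}(s,z)=\sum_{m\in I}\beta(2^mL^{-1}s,2^{-m}z).
\]
This function is supported in $\Gamma_{4L}$.

\begin{lem}\label{para}
For $1<p<\infty$, the operator $T_{\beta^{(L)}}$ is bounded on $E(\cN_\nu)$, uniformly in $L$ and $I$.
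\end{lem}
\begin{proof}
Choose $\eta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac12\le|z|\le2\}$, and let $\beta_m$ be the $m$th summand. Then $T_{\beta^{(L)}}A=\sum_mT_{\beta_m}T_{\eta(2^{-m}z)}A$. Boundedness on $L_q$ for $q\ge2$ follows from (M3) and Lemma \ref{average}. The adjoint of $T_\kappa$ is $T_{\bar\kappa}$, so duality and real interpolation give the rest.
\end{proof}

\subsection{Density and linear independence}
In this subsection and the next, $1<p<\infty$. The density of $\cS(\qe)$ in $\dot W^1_p(\qe)$ was shown in \cite{MSX2}. We need the following variant.

\begin{lem}\label{density}
The space $U(C_c^\infty(\R^d\setminus\{0\}))$ is dense in $\dot W^1_p(\qe)$.
\end{lem}
\begin{proof}
Let $\kappa(s)=\sum_{|n|\le N}\psi(2^{-n}s)$. By (M1), $\nabla T_\kappa x\to\nabla x$ in $L_p$ as $N\to\infty$. We have $T_\kappa x=\sum_jT_{\kappa_j}\partial_jx$, where $\kappa_j=\kappa s_j/|s|^2\in C_c^\infty(\R^d\setminus\{0\})$. In this formula, approximate each $\partial_jx$ in $L_p$ by a Schwartz element.
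\end{proof}

\begin{lem}\label{independence}
Let $x$ and $g$ be tempered distributions.
\begin{enumerate}[\rm(i)]
\item If $0\ne w\cdot\nabla x\in E$ for some $w\in\C^d$, then $\partial_1x,\dots,\partial_dx$ are linearly independent. The same holds for $g$.
\item If $0\ne\{g,x\}\in E(\cN_0)$, then all $\partial_jx$ and $\partial_jg$ belong to $E$, and both families are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $v\cdot\nabla x=0$ with $v\ne0$, and let $x=U(f)$. Then $f$ is supported in the kernel of a nonzero real linear form $\Lambda$. So $w\cdot\nabla x$ is fixed by all the operators $T_{\kappa(t\Lambda\cdot)}$ of (M1). Since $E\subset L_{p_0}+L_{p_1}$ with $1<p_0<p_1<\infty$, letting $t\to\infty$ gives $w\cdot\nabla x=0$, a contradiction.

(ii) Pairing the second variable with $u\in\cS(\R^d)$ maps $E(\cN_0)$ into $E(\qe)$. It sends $\{g,x\}$ to $\sum_j\langle\partial_jg,u\rangle\partial_jx$, which is nonzero for some $u$. By (i) the $\partial_jx$ are independent, and symmetrically so are the $\partial_jg$. Pairing with test elements biorthogonal to one family isolates each member of the other.
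\end{proof}

\subsection{Linear changes of variable}
A linear change of variable alters $\theta$. Estimates which are uniform in $\theta$ therefore improve themselves.

\begin{lem}\label{john}
Suppose that
\[
\|[M_g,x]\|_E\le K\|\nabla x\|_p\|\nabla g\|_E
\]
holds on $\R^d_{C^T\theta C}$ for every $C\in GL_d(\R)$. Then $\|[M_g,x]\|_E\lesssim K\|G\|_E$ whenever $x\in\dot W^1_p(\qe)$ and $\nabla g\in E$.
\end{lem}
\begin{proof}
We may assume that $\nabla x\ne0$. By Lemma \ref{independence}(i), $\|v\|_x:=\|v\cdot\nabla x\|_p$ is a norm on $\C^d$. John's ellipsoid theorem gives $B\in GL_d(\R)$ with $\|v\|_x\approx_d|Bv|$ for real $v$.

Let $v=v_1+\ri v_2$ with $v_1,v_2$ real and linearly independent. Apply (M2) to $\kappa(t)=t_j/(t_1+\ri t_2)$ and $\Lambda s=((v_1,s),(v_2,s))$. This gives $\|v_j\|_x\lesssim\|v\|_x$ for Schwartz $x$, and hence for all $x$ by Lemma \ref{density}. If $v_1,v_2$ are dependent, the same inequality is trivial. So $\|v\|_x\approx|Bv|$ on $\C^d$, and $G\approx|B\nabla g|$.

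Put $C=B^T$ and conjugate by the unitary $\xi\mapsto|\det C|^{1/2}\xi\circ C$. This sends $M_g$ to $M_{g\circ C}$, and $U_\theta(s)$ to $U_{C^T\theta C}(C^{-1}s)$. It sends $x=U_\theta(f)$ to $x'=U_{C^T\theta C}(|\det C|f\circ C)$, so it multiplies the trace by $|\det C|$. Consequently
\[
\|v\cdot\nabla x'\|_p=|\det C|^{1/p}\|B^{-1}v\|_x\approx|\det C|^{1/p}|v|,
\]
while $\|\nabla(g\circ C)\|_E=|\det C|^{-1/p}\|B\nabla g\|_E$. Apply the hypothesis to $g\circ C$ and $x'$.
\end{proof}

\subsection{Cwikel type estimates}
For $2<p<\infty$, the abstract Cwikel estimate of \cite{LSZ} gives
\begin{equation}\label{cwikel}
\|yM_h\|_E\lesssim_{d,p}\|y\|_p\|h\|_E
\end{equation}
for every $\theta$; see \cite[Section 3.4]{MSX}. The next theorem is the substitute that works for all exponents.

\begin{thm}\label{cross}
Let $1<p<\infty$, $\epsilon>0$, $L\ge1$ and $\nu\in\{0,1\}$. If $A\in E(\cN_\nu)$ has spectrum in $\Gamma_L$, then
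\[
\|Q_\nu A\|_E\lesssim_\epsilon L^{d|\frac1p-\frac12|+\epsilon}\|A\|_E .
\]
\end{thm}
\begin{proof}
Let $(H_q)$ be the statement that $\|Q_\nu A\|_q\lesssim L^{d/2}\|A\|_q$ for all $L\ge1$ and all $A\in\cS_\nu$ with spectrum in $\Gamma_L$. It holds for $q=2$. In the spirit of Cotlar's argument for the Hilbert transform, Steps 1--3 show that $(H_q)$ implies $(H_{2q})$.

\emph{Step 1: a Cauchy--Schwarz inequality.} On $L_2(\R^d)$ define
\[
(\rho_\nu(s,z)a)(r)=e^{\pm\ri(z,r-s)}a(r-s),
\]
with the sign $+$ for $\nu=1$ and $-$ for $\nu=0$. The unitaries $W_{1-\nu}(s,z)\otimes\rho_\nu(s,z)$ obey the same multiplication law as the $W_\nu(s,z)$. Hence $\pi(W_\nu(F))=\iint F\,W_{1-\nu}\otimes\rho_\nu$ is a $*$-homomorphism on $\cS_\nu$.

For real $a,b\in C_c^\infty(\R^d)$, let $J_a\xi=\xi\otimes a$ and define the Berezin type transform
\[
\Phi_{a,b}(A)=J_b^*\pi(A)J_a=Q_\nu T_{V_{a,b}}A,\qquad V_{a,b}(s,z)=\int b(r+s)a(r)e^{\pm\ri(z,r)}dr .
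\]
The function $V_{a,b}$ is Schwartz. Since $J_bJ_b^*\le\|b\|_2^2$,
\begin{equation}\label{CS}
|\Phi_{a,b}(A)|^2\le\|b\|_2^2\,\Phi_{a,a}(A^*A),\qquad|\Phi_{a,b}(A)^*|^2\le\|a\|_2^2\,\Phi_{b,b}(AA^*).
\end{equation}

\emph{Step 2: positive sums.} Assume $(H_q)$. We claim that for $V\in\cS(\R^{2d})$, $u_m>0$ and finitely many positive $c_m\in\cS_\nu$,
\begin{equation}\label{doob}
\Big\|Q_\nu\sum_mT_{V(u_ms,z/u_m)}c_m\Big\|_q\lesssim_V\Big\|\sum_mc_m\Big\|_q .
\end{equation}
Use a dyadic partition of unity to write $V=\sum_{j\ge0}V_j$, where $V_j$ is supported in the ball of radius $2^{j+1}$ and $\|V_j\|_*\lesssim_V2^{-(d+1)j}$. The element $\sum_mT_{V_j(u_ms,z/u_m)}c_m$ has spectrum in $\Gamma_{4^{j+1}}$. By $(H_q)$ and Lemma \ref{average}, its image under $Q_\nu$ has norm $\lesssim2^{dj}2^{-(d+1)j}\|\sum c_m\|_q$. Summing over $j$ proves \eqref{doob}.

\emph{Step 3: doubling the exponent.} Fix a nonzero even $a\ge0$ in $C_c^\infty$, supported in $\{|r|\le\frac14\}$. Fix a real $b\in C_c^\infty$ equal to $1$ on $\{|r|\le3\}$. The function $\tilde a(z)=\int a(r)\cos(z,r)\,dr$ is positive for $|z|\le4$. Put
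\[
a_m(r)=2^{md/2}a(2^mr),\qquad b_m(r)=(2^m/L)^{d/2}b(2^mr/L).
\]
Let $A\in\cS_\nu$ have spectrum in $\Gamma_L$. On the spectrum of $\Delta_mA$ we have $|s|\le2^{1-m}L$. For such $s$, the function $b_m$ is constant on $s+\operatorname{supp}a_m$, so $V_{a_m,b_m}(s,z)=L^{-d/2}\tilde a(2^{-m}z)$. Therefore
\[
Q_\nu\Delta_mA=L^{d/2}\Phi_{a_m,b_m}(A_m'),\qquad A'_m=T_{(\psi/\tilde a)(2^{-m}z)}A .
\]
Moreover,
\[
V_{a_m,a_m}(s,z)=V_{a,a}(2^ms,2^{-m}z),\qquad V_{b_m,b_m}(s,z)=V_{b,b}(2^ms/L,\,2^{-m}Lz),
\]
and both have the form required in \eqref{doob}. Using (M3), then \eqref{CS} and \eqref{doob}, and then (M3) again, we obtain for $m$ in any finite set
\[
\Big\|\sum_mQ_\nu\Delta_mA\Big\|_{2q}\lesssim\|(Q_\nu\Delta_mA)\|_{2q,cr}\lesssim L^{d/2}\|(A'_m)\|_{2q,cr}\lesssim L^{d/2}\|A\|_{2q}.
\]
Now $(H_{2q})$ follows from (M1) and the Fatou property.

\emph{Step 4: interpolation.} Let $\beta(s,z)=\phi(s)\psi(z)$ and $S_\nu=Q_\nu T_{\beta^{(4L)}}$. By Lemma \ref{para} and $(H_{2^k})$, the norm of $S_\nu$ is $O(L^{d/2})$ on $L_{2^k}$ for each $k$. On $L_2$ it is $O(1)$. Complex interpolation with $k$ large gives the bound $L^{d|1/p-1/2|+\epsilon}$ on $L_p$ for $p\ge2$. Since $S_0^*=S_1$, the same bound holds for $p<2$, and then on $L_{p,\infty}$ by real interpolation.

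These bounds do not depend on $I$. If $A$ has spectrum in $\Gamma_L$, then $T_{\beta^{(4L)}}A=\sum_{m\in I}\Delta_mA$. Let $I$ increase to $\Z$, and use (M1) and the Fatou property.
\end{proof}

\section{Proofs of Theorems \ref{main-commutator}(i) and \ref{sufficiency}}\label{sec-suff}

\begin{proof}[Proof of Theorem \ref{main-commutator}{\rm(i)}]
By Lemma \ref{john}, it is enough to prove
\begin{equation}\label{product}
\|[M_g,x]\|_E\lesssim\|\nabla x\|_p\|\nabla g\|_E
\end{equation}
uniformly in $\theta$.

By \eqref{BJ}, the commutator depends continuously on $\{g,x\}\in\cS_0'$. In view of the Fatou property and Lemma \ref{density}, we may assume that $x=U(f)$ with $f\in C_c^\infty(\R^d\setminus\{0\})$. In the same way we may replace $g$ by $\sum_{|m|\le N}\Delta_mg$, whose gradient is bounded in $E$ by $C\|\nabla g\|_E$ and converges to $\nabla g$ in $\cS'$. Then $f\otimes\hat g$ has compact support in $(\R^d\setminus\{0\})^2$, and all the sums below are finite.

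For a large finite set $I$, near that support we have
\begin{equation}\label{partition}
1=\sum_{m\in I}\psi(2^{-m}z)\Big(\phi(2^ms)+\sum_{l\ge1}\psi(2^{m-l}s)\Big).
\end{equation}
Put
\[
\beta_0(s,z)=\phi(s)\psi(z)\Theta(s,z),\qquad\beta_{jk}(s,z)=\psi(s)\psi(z)\frac{s_jz_k}{\ri|s|^2|z|^2}.
\]
Note that $\Theta(2^ms,2^{-m}z)=\Theta(s,z)$ and
\[
f\otimes\hat g=\sum_{j,k}\frac{s_jz_k}{\ri|s|^2|z|^2}\,(s_jf)\otimes(\ri z_k\hat g).
\]
Inserting \eqref{partition} into the definition of the commutator gives
\begin{equation}\label{decomposition}
[M_g,x]=QT_{\beta_0^{(1)}}\{g,x\}+\sum_{l\ge1}2^{-l}\sum_{j,k}T_{\beta_{jk}^{(2^l)}}[M_{\partial_kg},\partial_jx].
\end{equation}
By Theorem \ref{cross}, Lemma \ref{para} and \eqref{kyfan}, the first term has norm $\lesssim\|\nabla x\|_p\|\nabla g\|_E$. This holds for every $1<p<\infty$.

Each summand of the second term is a difference of two operators. One has the form $T_{\beta^{(L)}}(yM_h)$ with $L=2^l$, and the other is the adjoint of an operator of this form. It therefore suffices to find $\delta>0$ such that
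\[
\|T_{\beta^{(L)}}(yM_h)\|_E\lesssim L^{1-\delta}\|y\|_p\|h\|_E .
\]
If $p>2$, this holds with $\delta=1$ by Lemma \ref{para} and \eqref{cwikel}. If $p_d<p\le2$, then $d(\frac1p-\frac12)<1$. We write the operator as $QT_{\beta^{(L)}}(y\otimes h)$ and apply Theorem \ref{cross} with small $\epsilon$, Lemma \ref{para} and \eqref{kyfan}. Since $E$ has an equivalent norm, we can sum over $l$ to obtain \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficiency}]
If $h$ is homogeneous of degree $-d/p$, polar coordinates give $\|h\|_{p,\infty}^p=\frac1d\int_{\Sph}|h|^p$. Since $1-d/p>1-d$, the distributional gradient of $g$ has no singular part at the origin. Thus $g\in W^1_p(\Sph)$ if and only if $\nabla g\in L_{p,\infty}$. Also $\|G\|_{p,\infty}^p=(2\pi)^d\cW(g,x)$. Now apply Theorem \ref{main-commutator}(i).
\end{proof}

\section{Commutator estimates at the endpoint}\label{sec-end}

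This section proves Theorem \ref{endpoint}.

\subsection{The case $\theta=0$}
Let $d\ge3$ and $p=p_d$, so that $1<p<2$ and $\frac1p=\frac12+\frac1d$. After a Fourier transform, $x$ is multiplication by a function on $\R^d$ and $M_h$ is a classical Fourier multiplier.

Suppose that $h$ is supported in a dyadic cube of side $2^{-k}$. The Birman--Solomyak estimate \cite[Theorem 4.5]{Simon} and a dilation give
\[
\|yM_h\|_p\lesssim\|h\|_2\Big(\sum_J\|y\|_{L_2(J)}^p\Big)^{1/p},
\]
where $J$ runs over the dyadic cubes of side $2^k$. The Sobolev inequality on each $J$ then yields
\begin{equation}\label{local}
\|yM_h\|_p\lesssim\|h\|_2\big(\|\nabla y\|_p+2^{-k}\|y\|_p\big).
\end{equation}

By Lemma \ref{john}, we need only prove \eqref{product} for $E=L_p$. Make the same reductions as in Section \ref{sec-suff}. The first term of \eqref{decomposition} was estimated there. The second equals $\sum_m[M_{g_m},x^m]$, where $g_m=\Delta_mg$ and $x^m=U((1-\phi(2^m\cdot))f)$. Taking adjoints, it is enough to estimate $A=\sum_mx^mM_{g_m}$. By (M3) and \eqref{signs},
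\begin{equation}\label{row}
\|A\|_p^p\lesssim\tr\Big(\Big(\sum_mx^mM_{|g_m|^2}(x^m)^*\Big)^{p/2}\Big).
\end{equation}

We decompose the $g_m$ by the stopping time argument used for tent spaces in \cite{CMS}. For a dyadic cube $\omega$ of side $2^{-m}$, put $c_\omega^2=4^m\int_\omega|g_m|^2$, and let
\[
S^2=\sum_\omega c_\omega^2|\omega|^{-1}\chi_\omega .
\]
Since $g_m$ is band-limited, $\sup_\omega|g_m|$ is dominated by the Hardy--Littlewood maximal function of $g_m$ at each point of $\omega$. The Fefferman--Stein and Littlewood--Paley inequalities therefore give $\|S\|_p\lesssim\|\nabla g\|_p$.

Let $O_i=\{S>2^i\}$ for $i\in\Z$, and let $\mathcal F_i$ be the family of maximal dyadic cubes $\Omega$ with $|\Omega\cap O_i|>|\Omega|/2$. Then
\begin{equation}\label{packing}
\sum_i\sum_{\Omega\in\mathcal F_i}2^{ip}|\Omega|\le2\sum_i2^{ip}|O_i|\lesssim\|\nabla g\|_p^p .
\end{equation}
For each $\omega$ with $c_\omega\ne0$, take the largest $i$ such that $|\omega\cap O_i|>|\omega|/2$. Assign $\omega$ to the pair $(i,\Omega)$ with $\omega\subset\Omega\in\mathcal F_i$.

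Fix a pair $(i,\Omega)$, and let $2^{-k}$ be the side of $\Omega$. For $m\ge k$, let $h_m$ be the restriction of $g_m$ to the cubes of side $2^{-m}$ assigned to this pair, and put $b_m=2^m\|h_m\|_2$. At least half of each assigned cube lies outside $O_{i+1}$, so
\[
\sum_mb_m^2\le2\int_{\Omega\setminus O_{i+1}}S^2\le8\cdot4^i|\Omega| .
\]

Next put $a_m=2^{-m}\|x^m\|_p$ and $x_n=T_{\psi(2^{-n}s)}x$, so that $x^m=\sum_{n>-m}x_n$. Since $p\le2$, the Littlewood--Paley and Minkowski inequalities give $\|(2^n\|x_n\|_p)_n\|_{\ell_2}\lesssim\|\nabla x\|_p$. By Young's inequality, $\|(a_m)\|_{\ell_2}\lesssim\|\nabla x\|_p$. Also $\|\nabla x^m\|_p\lesssim\|\nabla x\|_p$. Now \eqref{local} and the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{m\ge k}\|x^mM_{h_m}\|_p&\lesssim2^{-k}\sum_{m\ge k}b_m\big(2^{k-m}\|\nabla x\|_p+a_m\big)\\
&\lesssim2^i|\Omega|^{\frac1d+\frac12}\|\nabla x\|_p=2^i|\Omega|^{1/p}\|\nabla x\|_p .
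\end{align*}

For each $m$, the function $|g_m|^2$ is the sum of the $|h_m|^2$ over all pairs $(i,\Omega)$. Subadditivity in \eqref{row}, followed by \eqref{packing}, gives
\[
\|A\|_p^p\lesssim\sum_{(i,\Omega)}\sum_m\|x^mM_{h_m}\|_p^p\lesssim\|\nabla x\|_p^p\|\nabla g\|_p^p .
\]
This proves Theorem \ref{endpoint}(i).\qed

\subsection{The case $\theta\ne0$}\label{counter}
Let $1\le p\le p_d$. Fix a nonzero $w=U(f)$ with $f$ smooth and supported in the unit ball. Fix a nonzero smooth $g$ supported in $\{|r|\le\frac14\}$. Constants may now depend on $\theta$, $w$ and $g$, but not on the parameters $R$ and $\lambda$ below.

Take $R$ large. Move each point of $\{k\in2\Z^d:0<|k|\le R\}$ by less than $\frac12$ to obtain a set $F$ on which $k\mapsto\theta k$ is injective. This is possible because $\ker\theta$ is a proper subspace. For $\lambda>4$ and $k\in F$, put
\[
h=g(\cdot/\lambda),\qquad A_k=wU(\lambda k)M_h .
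\]
The range of $A_k$ consists of functions supported in the ball with centre $\lambda k$ and radius $\frac\lambda4+1$. These balls are disjoint from each other and from the support of $h$. So $A_k^*A_l=0$ for $k\ne l$. Also $\|A_k\|\lesssim1$, and $\|A_k\|_2=c\lambda^{d/2}$ for a constant $c>0$.

We claim that $\|A_kA_l^*\|\to0$ as $\lambda\to\infty$ when $k\ne l$. The commutation relations give $U(-u)wU(u)=M_{e_{\theta u}}wM_{e_{-\theta u}}$. Writing $|g|^2=\int\kappa(z)e_z\,dz$, we get
\[
\|A_kA_l^*\|=\|wM_{e_{\lambda\theta(l-k)}|h|^2}w^*\|\le\int|\kappa(z)|\,\|wM_{e_{\lambda\theta(l-k)+z/\lambda}}w^*\|\,dz .
\]
The operator $wM_{e_t}w^*M_{e_{-t}}$ equals $U(f_t)$, where $f_t$ is the twisted convolution of $f$ with $e_t\overline{f(-\cdot)}$. By the Riemann--Lebesgue lemma and dominated convergence, $\|f_t\|_1\to0$ as $|t|\to\infty$. Since $\theta(l-k)\ne0$, the claim follows.

Choose $\lambda$ so large that $\sum_{k\ne l}\|A_kA_l^*\|\le1$. The operators $A_kA_k^*$ have orthogonal supports, so $\|\sum b_kA_k\|\lesssim\|b\|_{\ell_\infty}$. Also $\|\sum b_kA_k\|_2=c\lambda^{d/2}\|b\|_{\ell_2}$. Interpolation gives $\|\sum b_kA_k\|_{p'}\lesssim\lambda^{d/p'}\|b\|_{\ell_{p'}}$. Since $\tr(A_k^*A_l)=c^2\lambda^d\delta_{kl}$, duality yields
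\begin{equation}\label{lower}
\Big\|\sum a_kA_k\Big\|_p\gtrsim\lambda^{d/p}\|a\|_{\ell_p}\qquad\text{for all }a\in\C^F .
\end{equation}

Now take $a_k=|k|^{-d/p}$ and $x=w\sum_k\varepsilon_ka_kU(\lambda k)\in\cS(\qe)$. By \eqref{signs},
\[
\mathbb E\Big\|y\sum_k\varepsilon_kc_kU(\lambda k)\Big\|_p^p\le\|c\|_{\ell_2}^p\|y\|_p^p
\]
for all $y\in L_p(\qe)$ and scalars $c_k$. We have $\partial_j(wU(\lambda k))=(\partial_jw+\lambda k_jw)U(\lambda k)$, and $2-2d/p\le-d$. Hence, for some choice of signs,
\[
\|\nabla x\|_p\lesssim\lambda\|(|k|a_k)\|_{\ell_2}\lesssim\lambda(\log R)^{1/2}.
\]
Moreover $\|\nabla h\|_p\approx\lambda^{d/p-1}$.

Multiplying $[x,M_h]$ on the left by the indicator function of the complement of $\operatorname{supp}h$ leaves $\sum\varepsilon_ka_kA_k$. Since $\|a\|_{\ell_p}^p\approx\log R$, \eqref{lower} gives
\[
\frac{\|[M_h,x]\|_p}{\|\nabla x\|_p\|\nabla h\|_p}\gtrsim(\log R)^{\frac1p-\frac12}.
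\]
This tends to infinity with $R$, which proves Theorem \ref{endpoint}(ii).\qed

\subsection{The weak estimate}
Let $\theta$ be arbitrary and $1\le p\le p_d$. Then $g(r)=|r|^{1-d/p}$ is not square integrable near $0$. Take $x=U(f)$ with $0\ne f\in C_c^\infty(\R^d)$, and choose $\xi\in C_c^\infty(\R^d\setminus\{0\})$ with $(x\xi)(0)=\int f(-r)\xi(r)\,dr\ne0$. The functions $x\xi$ and $x(g\xi)$ are smooth, so $g\cdot x\xi-x(g\xi)\notin L_2$. This proves Theorem \ref{endpoint}(iii).\qed

\section{Proofs of Theorems \ref{asymptotics} and \ref{necessity}}\label{sec-final}

In this section $C_\hbar=[M_{g_\hbar},x]$ and $\sigma=\{g,x\}$.

\subsection{Proof of Theorem \ref{asymptotics}}
We first prove a result which does not need homogeneity. The passage from smooth to rough data follows the perturbation scheme of Birman and Solomyak, as used in \cite{FSZ1}.

\begin{thm}\label{semiclassical}
Let $p_d<p<\infty$, $x\in\dot W^1_p(\qe)$ and $\nabla g\in L_{p,\infty}$. At every point $\lambda>0$ where $n(\cdot,\sigma)$ is continuous,
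\[
\lim_{\hbar\to0}\hbar^d\,n(\lambda,C_\hbar)=n(\lambda,\sigma).
\]
\end{thm}
\begin{proof}
Suppose first that $g\in C_c^\infty$ and $x=U(f)$ with $f\in C_c^\infty$. For $a\in C_c^\infty(\R^{2d})$ put $\mathrm{Op}_\hbar(a)=\int U(s)M_{a(s,\hbar\cdot)}\,ds$. The product and adjoint of such operators correspond to the symbols
\[
\int e^{\frac\ri2(s,\theta t)}a(s-t,r+\hbar t)\,b(t,r)\,dt\qquad\text{and}\qquad\overline{a(-s,r+\hbar s)}.
\]
Also $\hbar^d\,\tr\,\mathrm{Op}_\hbar(a)=\int a(0,r)\,dr$. At $\hbar=0$ these three formulas are the product, adjoint and trace of the elements $r\mapsto U(a(\cdot,r))$ of $\cN_0$.

We have $C_\hbar=\mathrm{Op}_\hbar(a_\hbar)$, where
\[
a_\hbar(s,r)=f(s)\,\frac{g(r+\hbar s)-g(r)}\hbar\longrightarrow f(s)\,(s,\nabla g(r)).
\]
The convergence is uniform, the supports lie in a fixed compact set, and the limit corresponds to $\sigma$. Hence $\|C_\hbar\|$ is bounded, and $\hbar^d\tr|C_\hbar|^{2k}\to\tau_0(|\sigma|^{2k})$ for every $k\ge1$. By the Weierstrass theorem, $\hbar^d\tr F(|C_\hbar|)\to\tau_0(F(|\sigma|))$ for every continuous $F$ vanishing near $0$. So for $0<\delta<\lambda$,
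\begin{equation}\label{smooth}
n(\lambda,\sigma)\le\liminf\hbar^dn(\lambda,C_\hbar)\le\limsup\hbar^dn(\lambda,C_\hbar)\le n(\lambda-\delta,\sigma).
\end{equation}

In the general case, let $\delta,\eta>0$. We claim that there are $g'$ and $x'$ of the above kind whose commutator $C_\hbar'$ and bracket $\sigma'$ satisfy
\begin{equation}\label{approx}
\sup_{\hbar>0}\hbar^dn(\delta,C_\hbar-C'_\hbar)<\eta,\qquad n(\delta,\sigma-\sigma')<\eta .
\end{equation}
Indeed, \eqref{product} and \eqref{kyfan} show that for every $q\in(p_d,\infty)$, $t>0$ and every pair $(h,y)$,
\begin{equation}\label{error}
\hbar^dn(t,[M_{h_\hbar},y])+n(t,\{h,y\})\lesssim t^{-q}\|\nabla y\|_q^q\|\nabla h\|_{q,\infty}^q .
\end{equation}
First choose $x'$ by Lemma \ref{density}, so that \eqref{error} is small for $(g,x-x')$ with $q=p$ and $t=\delta/3$.

Next fix $p_d<p_0<p<p_1<\infty$ and split $\nabla g$ in $L_{p_0}+L_{p_1}$. The projection onto gradient fields is bounded on both spaces and fixes $\nabla g$. So we can write $g=g^0+g^1$ with $\nabla g^i\in L_{p_i}$. Approximate each $g^i$ in $\dot W^1_{p_i}(\R^d)$ by a function in $C_c^\infty$, and let $g'$ be the sum of the two approximants. Since $x'$ is Schwartz, \eqref{error} with $q=p_i$ makes the two remaining errors small. By \eqref{kyfan}, this proves \eqref{approx}.

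For $3\delta<\lambda$, combining \eqref{kyfan}, \eqref{approx} and \eqref{smooth} for $(g',x')$ gives
\[
n(\lambda+2\delta,\sigma)-2\eta\le\liminf\hbar^dn(\lambda,C_\hbar)\le\limsup\hbar^dn(\lambda,C_\hbar)\le n(\lambda-3\delta,\sigma)+2\eta .
\]
Let $\eta$ and $\delta$ tend to $0$.
\end{proof}

Now let $g$ be homogeneous of degree $1-d/p$, so that $C_\hbar=\hbar^{-d/p}[M_g,x]$. Use polar coordinates $r=t^{1/d}u$ to obtain
\begin{equation}\label{polar}
n(\lambda,\sigma)=\frac1{d(2\pi)^d}\int_{\Sph}\int_0^\infty n\big(\lambda t^{1/p},\nabla g(u)\cdot\nabla x\big)\,dt\,du=\lambda^{-p}\,\cW(g,x).
\end{equation}
Theorem \ref{semiclassical} at $\lambda=1$ says that $\hbar^dn(\hbar^{d/p},[M_g,x])\to\cW(g,x)$. This is equivalent to $k\mu(k,[M_g,x])^p\to\cW(g,x)$, and Theorem \ref{asymptotics} follows.\qed

\subsection{Proof of Theorem \ref{necessity}}

\begin{proof}[Proof of Theorem \ref{main-commutator}{\rm(ii)} and {\rm(iii)}]
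The function $\kappa_\hbar(s,z)=\phi(\hbar^{1/2}s)\phi(\hbar^{-1/2}z)$ is supported in $\Gamma_4$, and the $L_1$ norm of its Fourier transform does not depend on $\hbar$. By Theorem \ref{cross},
\[
\|Q^{-1}T_{\kappa_\hbar}C_\hbar\|_E\lesssim\|C_\hbar\|_E .
\]
We have $\{g_\hbar,x\}=\sigma(\hbar\,\cdot)$, where the dilation acts on the second tensor factor. So \eqref{BJ} gives
\[
Q^{-1}T_{\kappa_\hbar}C_\hbar=\big(T_{\beta(\hbar^{1/2}s,\hbar^{1/2}z)}\sigma\big)(\hbar\,\cdot),\qquad\beta(s,z)=\phi(s)\phi(z)\Theta(s,z).
\]
Hence $\|T_{\beta(\hbar^{1/2}\cdot)}\sigma\|_E\lesssim\hbar^{d/p}\|C_\hbar\|_E$. Since $\beta\in C_c^\infty$ and $\beta(0)=1$, we have $T_{\beta(\hbar^{1/2}\cdot)}\sigma\to\sigma$ in $\cS_0'$. The Fatou property proves (ii).

For (iii) it remains to prove the upper bound when $\sigma\in L_p$. If $\sigma=0$, then $C_\hbar=0$ by \eqref{BJ}. Otherwise $\nabla x$ and $\nabla g$ are in $L_p$ by Lemma \ref{independence}(ii). We then apply (i) to $g_\hbar$, noting that $\|G\|_p=(2\pi)^{d/p}\|\sigma\|_p$.
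\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
By homogeneity, $\hbar^{d/p}C_\hbar=[M_g,x]$. So $\sigma\in L_{p,\infty}(\cN_0)$ by Theorem \ref{main-commutator}(ii), and $\sigma\ne0$ by \eqref{BJ}. Lemma \ref{independence}(ii) shows that $\nabla g$ and $\nabla x$ are in $L_{p,\infty}$, and that the $\partial_jg$ are linearly independent. In particular $g\in W^1_p(\Sph)$.

The computation \eqref{polar} now applies, and gives $\cW(g,x)<\infty$. Thus $u\mapsto\sum_j\partial_jg(u)\,\partial_jx$ belongs to $L_p(\Sph;L_p(\qe))$. Choose bounded functions on $\Sph$ biorthogonal to the $\partial_jg$ and integrate against them. We find that $\partial_jx\in L_p(\qe)$ for all $j$, and that
\begin{equation}\label{coercive}
\|\nabla x\|_p^p\lesssim_g\cW(g,x).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{qd}]
The $\partial_jg$ are linearly independent by Lemma \ref{independence}(i). If $[M_g,x]=0$, then $\sigma=0$ by Theorem \ref{main-commutator}(ii), and so $\nabla x=0$. Otherwise the equivalence follows from Theorems \ref{sufficiency} and \ref{necessity}. The comparison of norms follows from Theorems \ref{sufficiency} and \ref{asymptotics} and \eqref{coercive}.

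For $\qd x$, take $p=d$ and $g(r)=\sum_j\gamma_jr_j/|r|$. On $\Sph$ we have $\partial_lg(u)=\sum_j\gamma_j(\delta_{jl}-u_ju_l)$, and Theorem \ref{asymptotics} gives the stated limit.
\end{proof}

\end{document}
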